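\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{fact}[defi]{Fact}
\newtheorem{rem}[defi]{Remark}
\newtheorem{prob}[defi]{Problem}

\newcommand{\CW}{\mathsf{CW}}
\newcommand{\FIFD}{\mathsf{FIFD}}
\newcommand{\MQ}{\mathbf{MQ}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kf}{\mathbf{K4}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\NQGL}{\mathbf{NQGL}}
\newcommand{\QK}{\mathbf{QK}}
\newcommand{\QKf}{\mathbf{QK4}}
\newcommand{\QGL}{\mathbf{QGL}}
\newcommand{\QGLi}{\mathbf{QGL}_{\infty}}
\newcommand{\QPL}{\mathbf{QPL}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Hen}{\mathrm{Hen}}
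\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\fo}{\vdash_{\mathsf{fo}}}
\newcommand{\gn}[1]{\ulcorner #1 \urcorner}
\newcommand{\num}{\overline}
\newcommand{\Lob}{L\"{o}b}

\title{Arithmetical completeness theorems\\ for predicate modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Solovay's theorem, $\GL$ is both the logic of the standard provability predicate and the logic of the derivability conditions. In predicate modal logic, the former is not recursively enumerable by Vardanyan's theorem. In this paper, we determine the latter.
First, we prove that every $\Sigma_1$-sound recursively axiomatized extension of $\PA$ has a $\Sigma_2$ provability predicate whose predicate provability logic is exactly $\QK$.
Secondly, we prove that a modal sentence is valid for all predicates satisfying the uniform derivability conditions in a theory $T$ if and only if it has a non-well-founded proof whose correctness is provable in $T$. This logic is recursively enumerable, and it is the logic of a single provability predicate.
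Finally, we show that it is not finitely axiomatizable, and that it determines and is determined by the $\Pi_2$ theorems of $T$. Neither $\QGL$ nor $\NQGL$ is the logic of any provability predicate.
\end{abstract}

\section{Introduction}

Solovay \cite{Sol76} proved that the propositional modal logic $\GL$ consists of exactly those principles which Peano Arithmetic $\PA$ proves about its standard provability predicate. Since $\GL$ is sound for every predicate satisfying the three Hilbert--Bernays--\Lob\ derivability conditions, his theorem answers two questions at once: what is the logic of the standard predicate, and what is the logic of the derivability conditions? If the third condition is dropped, then the answer to the second question is $\K$. Indeed, Kurahashi \cite{Kur18} constructed a $\Sigma_2$ numeration of $\PA$ whose provability logic is $\K$.

In predicate modal logic, the first question has no effective answer. Montagna \cite{Mon84} showed that the predicate version $\QGL$ of $\GL$ is arithmetically incomplete, and Vardanyan \cite{Var86} showed that the logic of the standard predicate is $\Pi^0_2$-complete. Visser and de Jonge \cite{VdJ06} extended this to a wide class of theories. It has also been unclear which logic ought to replace $\GL$. Iwata and Kurahashi \cite{IK20} examined several natural candidates above $\QGL$, including Tanaka's $\NQGL$ \cite{Tan18}, and found that they all lack the fixed-point property.

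The known positive results restrict either the language or the countermodels. Yavorsky \cite{Yav02} treated a modality which binds all free variables, and de Almeida Borges and Joosten \cite{BJ23} treated a strictly positive fragment. Artemov and Japaridze \cite{AJ90} embedded into arithmetic the finite transitive irreflexive Kripke models with finite domains. The closest result to ours is due to Kogure and Kurahashi \cite{KK26}: if a sentence has a conversely well-founded countermodel with finitely many worlds and finite domains, then it is not valid for some $\Sigma_2$ numeration, which depends on the countermodel.

In this paper, we answer the second question for the full language, with and without the third condition. Table 1 shows the answers for $\PA$. To our knowledge, these are the first arithmetical completeness theorems for recursively enumerable logics in the full language, under the usual interpretation of quantification into the scope of $\Box$.

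\begin{table}[ht]
\centering
\caption{Predicate provability logics over $\PA$}
\begin{tabular}{llll}
\toprule predicates & common logic & r.e. & attained by \\ \midrule
with \textbf{D1}, \textbf{D2} & $\QK$ & Yes & a $\Sigma_2$ numeration \\
with \textbf{D1}, \textbf{D2}, \textbf{D3} & $\QGLi(\PA)$ & Yes & a $\Sigma_3$ numeration \\
the standard one & $\Pi^0_2$-complete \cite{Var86} & No & \\ \bottomrule
\end{tabular}
\end{table}

In Section 2, we define the system $\QGLi(T)$. Its proofs are the non-well-founded proofs with the modal rule of $\Kf$ whose correctness is provable in $T$. Non-well-founded proofs were introduced for $\GL$ by Shamkanov \cite{Sha14}. Razumnyi and Shamkanov \cite{RS26} proved that their unrestricted predicate version is topologically complete. In Section 3, we prove that $\QGLi(T)$ is sound for every formula satisfying the uniform derivability conditions in $T$, whatever its complexity.

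Section 4 contains the main construction. It does not embed a given Kripke model. Instead, we interpret faithfully in $T$ a first-order theory whose axioms are defined, by self-reference, from what $T$ proves about that very interpretation. In Section 5, we derive the completeness theorems for $\QK$ and $\QGLi(T)$. We also show that Vardanyan's theorem fails already for $\Sigma_2$ numerations satisfying all three conditions.

In Section 6, we compare $\QGLi(T)$ with the earlier candidates. We prove that neither $\QGL$ nor $\NQGL$ is the logic of any provability predicate. We also prove that $\QGLi(T)$ determines the $\Pi_2$ theorems of $T$, so the reference to $T$ in its definition cannot be avoided.

\section{Preliminaries}

\subsection{Predicate modal logics}

We use the modal language of \cite{IK20}. Formulas are built from $\top$, $\bot$ and atomic formulas $P(x_1,\dots,x_n)$ by $\neg$, $\to$, $\forall$ and $\Box$. There are no function symbols and no equality. The variables are $v_0,v_1,\dots$, and bound variables are renamed when a substitution requires it. We write $\boxdot A$ for $A\land\Box A$.

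A \textit{logic} is a set of formulas which contains the axioms of classical predicate logic and the schema $\Box(A\to B)\to(\Box A\to\Box B)$, and is closed under modus ponens, generalization, necessitation, and substitution of formulas for predicate symbols. We identify a logic with the set of its sentences. The least logic is $\QK$. Adding $\Box A\to\Box\Box A$ gives $\QKf$, and adding $\Box(\Box A\to A)\to\Box A$ gives $\QGL$.

Kripke frames $\langle W,\prec,\{D_w\}_{w\in W}\rangle$ have expanding domains. For a class $\mathsf{C}$ of frames, $\MQ(\mathsf{C})$ is the set of formulas valid in $\mathsf{C}$. Let $\CW$ be the class of transitive conversely well-founded frames, and let $\FIFD$ consist of those members of $\CW$ in which $W$ and all $D_w$ are finite. The logic $\NQGL$ is that of the transitive frames of finite height \cite{Tan18,IK20}. Thus
\[
\QK\subseteq\QKf\subseteq\QGL\subseteq\MQ(\CW)\subseteq\NQGL\subseteq\MQ(\FIFD).
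\]
The logic $\QK$ is Kripke complete. It is even complete for conversely well-founded frames, because a countermodel can be unravelled into a tree and cut off at the modal depth of the refuted sentence.

\subsection{Provability predicates}

Throughout the paper, $T$ and $T'$ are consistent primitive recursive sets of arithmetical sentences which contain the axioms of $\PA$. We identify syntactic objects with their codes. For formulas $\PR(v)$ and $\varphi(\vec{x})$, we write $\PR[\varphi]$ for $\PR(\gn{\varphi(\dot{x}_1,\dots,\dot{x}_n)})$. This formula has the same free variables as $\varphi$.

\begin{defi}
An \textit{interpretation based on $\PR$} is a map $f$ which assigns to each $n$-ary predicate symbol an arithmetical formula with $n$ free variables. It is extended to all modal formulas by commuting with connectives and quantifiers, and by $f(\Box A):\equiv\PR[f(A)]$. The \textit{predicate provability logic} $\QPL_T(\PR)$ is the set of sentences $A$ such that $T\vdash f(A)$ for all $f$ based on $\PR$.
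\end{defi}

\begin{defi}
A formula $\PR(v)$, of any complexity, is a \textit{\Lob\ predicate of $T$} if the following uniform derivability conditions hold for all formulas $\varphi$ and $\psi$, possibly with free variables:
\begin{description}
\item[D1] If $T\vdash\varphi$, then $T\vdash\PR[\varphi]$;
\item[D2] $T\vdash\PR[\varphi\to\psi]\to(\PR[\varphi]\to\PR[\psi])$;
\item[D3] $T\vdash\PR[\varphi]\to\PR[\PR[\varphi]]$.
\end{description}
\end{defi}

\begin{fact}[see \cite{Kur20,KK26}]\label{FD}
Suppose that $\PR$ satisfies \textbf{D1} and \textbf{D2}.
\begin{enumerate}
\item $\QPL_T(\PR)$ is a logic, and so it contains $\QK$.
\item (Buchholz) $T\vdash\sigma\to\PR[\sigma]$ for every $\Sigma_1$ formula $\sigma$.
\item (\Lob) If \textbf{D3} also holds, then $\QGL\subseteq\QPL_T(\PR)$, and $T\vdash\PR[\varphi]\to\varphi$ implies $T\vdash\varphi$.
\end{enumerate}
\end{fact}

A formula $\tau(v)$ is a \textit{numeration of $T$} if, for every $n$, we have $T\vdash\tau(\num{n})$ iff $n\in T$. Feferman's formula $\PR_\tau(x)$ says that $x$ is derivable from the sentences satisfying $\tau$ \cite{Fef60}. It satisfies \textbf{D1} and \textbf{D2}, and it is $\Sigma_n$ if $\tau$ is $\Sigma_n$ with $n\geq1$.

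For a theory $U$, let $\RFN(U)$ be the sentence saying that every $\Sigma_1$ sentence provable in $U$ is true. We need two standard consequences of cut elimination and partial truth definitions (see \cite{HP93,Bek05}).

\begin{fact}\label{FR}\leavevmode
\begin{enumerate}
\item Let a structure for a finite relational language be defined by arithmetical formulas with parameters. Let $\Phi$ be the class of first-order formulas whose depth of quantifier alternations is at most a fixed number. Then there is a formula $\Sat(\chi,s)$ for which $\PA$ proves Tarski's conditions on $\Phi$. Moreover, $\PA$ proves that every sentence of $\Phi$ derivable from true sentences of $\Phi$ is true.
\item For every finite theory $U\supseteq\mathbf{I\Sigma}_1$, we have $\PA+U\vdash\RFN(U)$. This statement is itself provable in $\PA$.
\end{enumerate}
\end{fact}

\subsection{Non-well-founded proofs}

The sequent calculi for $\K$ and $\Kf$ have the modal rules
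\[
\frac{\Gamma\Rightarrow B}{\Box\Gamma\Rightarrow\Box B}
\qquad\text{and}\qquad
\frac{\Gamma,\Box\Gamma\Rightarrow B}{\Box\Gamma\Rightarrow\Box B},
\]
respectively. In a non-well-founded proof \cite{Sha14,RS26}, infinite branches are allowed, provided that they pass through the modal rule infinitely often. So the end sequent and the premise of each modal inference follow, by first-order logic, from conclusions of modal inferences. We take this property as the definition, and record only the set of modal inferences.

Fix a modal sentence $A$. The finite first-order language $\mathcal{L}_A$ consists of the predicate symbols of $A$, together with a new $n$-ary symbol $R_B$ for each subformula $\Box B(x_1,\dots,x_n)$ of $A$ with exactly the displayed free variables. For a subformula $C$ of $A$, the $\mathcal{L}_A$-formula $C^\flat$ results from replacing each outermost subformula $\Box B(\vec{x})$ of $C$ by $R_B(\vec{x})$.

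\begin{defi}\leavevmode
\begin{enumerate}
\item An \textit{$A$-atom} is a formula $a\equiv R_B(\vec{y})$, where $\vec{y}$ are arbitrary variables. Its \textit{body} is $a^\circ:\equiv B^\flat(\vec{y})$.
\item An \textit{$A$-clause} is a formula $e\equiv a_1\land\dots\land a_n\to a$, where $n\geq0$ and $a_1,\dots,a_n,a$ are $A$-atoms. Its \textit{premises} in $\K$ and in $\Kf$ are
\[
e^{\K}:\equiv\bigwedge_{i}a_i^\circ\to a^\circ,\qquad
e^{\Kf}:\equiv\bigwedge_{i}(a_i\land a_i^\circ)\to a^\circ.
\]
\item For a set $X$ of $A$-clauses, $X\fo\chi$ means that $\chi$ is derivable from the universal closures of members of $X$ in first-order logic without equality.
\item Let $m\in\{\K,\Kf\}$. A set $X$ of $A$-clauses is an \textit{$\infty$-proof of $A$ in $m$} if $X\fo A^\flat$, and $X\fo e^m$ for every $e\in X$.
\end{enumerate}
\end{defi}

For example, let $A$ be $\Box(\Box P\to P)\to\Box P$ with $P$ nullary, and let $e$ be $R_{\Box P\to P}\to R_P$. Then $A^\flat\equiv e$, and
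\[
e^{\Kf}\equiv R_{\Box P\to P}\land(R_P\to P)\to P
\]
follows from $e$. Hence $\{e\}$ is an $\infty$-proof of \Lob's axiom in $\Kf$.

\begin{defi}[The system $\QGLi(T)$]
A sentence $A$ belongs to $\QGLi(T)$ if there is a $\Sigma_1$ formula $\xi(e)$ such that $T$ proves that $\{e\mid\xi(e)\}$ is an $\infty$-proof of $A$ in $\Kf$.
\end{defi}

The set $\QGLi(T)$ is recursively enumerable. Note that the sentence which $T$ has to prove is $\Pi_2$.

\begin{lem}\label{LK}
If $A$ has an $\infty$-proof in $\K$, then $A\in\QK$. If $A$ has an $\infty$-proof in $\Kf$, then $A\in\MQ(\CW)$.
\end{lem}

\begin{proof}
Let $X$ be an $\infty$-proof of $A$ in $m$. Take a conversely well-founded Kripke model, which is transitive if $m=\Kf$. It suffices to show that $A$ is valid in it. Each world $w$ gives an $\mathcal{L}_A$-structure $M_w$ on $D_w$, where $R_B$ is interpreted as the extension of $\Box B$ at $w$. For each subformula $C$ of $A$, the formula $C^\flat$ defines in $M_w$ the extension of $C$ at $w$.

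We show by well-founded induction that $X$ is true in $M_w$. Let $e\equiv\bigwedge_i a_i\to a$ be in $X$, let an assignment $s$ satisfy all $a_i$ in $M_w$, and let $w\prec u$. Then $s$ satisfies all $a_i^\circ$ in $M_u$, and also all $a_i$ if $m=\Kf$. By the induction hypothesis and $X\fo e^m$, it satisfies $a^\circ$ in $M_u$. Since $u$ was arbitrary, $s$ satisfies $a$ in $M_w$. This completes the induction. Now $X\fo A^\flat$ shows that $A$ is true at every world.
\end{proof}

A $\Sigma_1$-sound theory proves only true $\Pi_2$ sentences. Hence we obtain the following.

\begin{cor}\label{CK}
If $T$ is $\Sigma_1$-sound, then $\QGLi(T)\subseteq\MQ(\CW)$.
\end{cor}

\section{Arithmetical soundness of $\QGLi(T)$}

This section is devoted to the following theorem.

\begin{thm}\label{TS}
If $\PR$ is a \Lob\ predicate of $T$, then $\QGLi(T)\subseteq\QPL_T(\PR)$.
\end{thm}

The idea is to replace the induction in Lemma \ref{LK} by \Lob's theorem. We prove a slightly stronger statement, which is needed in Section 5.

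\begin{lem}\label{LS}
Let $\PR$ be a \Lob\ predicate of $T$, and let $X$ be the set of $A$-clauses satisfying a given $\Sigma_1$ formula. Suppose that $T$ proves
\[
X\fo A^\flat\qquad\text{and}\qquad\forall e\in X\ \PR[\,X\fo e^{\Kf}\,].
\]
Then $A\in\QPL_T(\PR)$.
\end{lem}

\begin{proof}
Let $f$ be based on $\PR$, and write $\Box\varphi$ for $\PR[\varphi]$. Define an $\mathcal{L}_A$-structure on the numbers by interpreting $P$ as $f(P)$ and $R_B$ as $\Box f(B)$. In this structure, $C^\flat$ is equivalent to $f(C)$ for each subformula $C$ of $A$. Take $\Sat$ from Fact \ref{FR}.1 for a class which contains $A^\flat$, all $A$-clauses, their premises, and the universal closures of these. We call a formula \textit{true} if every assignment satisfies it. By Fact \ref{FD}.2, true $\Sigma_1$ facts about codes may be used under $\Box$.

First, $T$ proves that for all $A$-atoms $a$ and all assignments $s$,
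\begin{equation}\label{E1}
\Sat(a,s)\leftrightarrow\Box\Sat(a^\circ,s)
\qquad\text{and}\qquad
\Sat(a,s)\to\Box\Sat(a,s).
\end{equation}
There are finitely many symbols $R_B$, so we may treat each separately. Let $\rho(a,s,\vec{x})$ be the $\Sigma_1$ formula saying that $a$ is an atom with symbol $R_B$ whose arguments have the values $\vec{x}$ under $s$. Provably in $T$, the formula $\rho$ implies
\[
\Sat(a,s)\leftrightarrow\Box f(B)(\vec{x})
\qquad\text{and}\qquad
\Sat(a^\circ,s)\leftrightarrow f(B)(\vec{x}).
\]
Since $\rho$ implies $\Box\rho$, it also implies these equivalences under $\Box$. Now (\ref{E1}) follows from \textbf{D2} and \textbf{D3}.

Let $V$ be the sentence ``for every $A$-clause $e$, if $X\fo e^{\Kf}$, then $e^{\Kf}$ is true''. We claim that
\begin{equation}\label{E2}
T\vdash\Box V\to\text{``every member of $X$ is true''}.
\end{equation}
Reason in $T+\Box V$. Let $e\equiv a_1\land\dots\land a_n\to a$ be in $X$, and let $s$ satisfy all $a_i$. By (\ref{E1}) and induction on $k\leq n$, we obtain
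\[
\Box\,\forall i\,\bigl(1\leq i\leq k\to\Sat(a_i,s)\land\Sat(a_i^\circ,s)\bigr).
\]
Here $a_i$ is computed from $e$ and $i$, so the induction formula is a single formula with the free variables $e,s,k$. The hypothesis of the lemma and $\Box V$ give $\Box\Sat(e^{\Kf},s)$. Together with the case $k=n$, this yields $\Box\Sat(a^\circ,s)$, and hence $\Sat(a,s)$ by (\ref{E1}). This proves (\ref{E2}).

By (\ref{E2}) and Fact \ref{FR}.1, $T\vdash\Box V\to V$. \Lob's theorem gives $T\vdash V$, and so $T\vdash\Box V$. Thus $T$ proves that all members of $X$ are true. By Fact \ref{FR}.1 again, $T$ proves that $A^\flat$ is true, that is, $T\vdash f(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
Suppose that $T$ proves that a $\Sigma_1$-defined set $X$ is an $\infty$-proof of $A$ in $\Kf$. The formula $X\fo e^{\Kf}$ is $\Sigma_1$. So the hypothesis of Lemma \ref{LS} holds by Fact \ref{FD}.2.
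\end{proof}

\section{A construction of numerations}\label{SC}

In this section, we construct a numeration $\tau$ of $T$ and an interpretation $f$ such that $\infty$-proofs can be extracted from $T$-proofs of the sentences $f(A)$. The construction depends on two choices: a \textit{mode} $m\in\{\K,\Kf\}$, and a \textit{selector} $\lambda$, which is either coarse or fine.

Three ingredients come from earlier work. Lemma \ref{LM} is a variant of the usual construction of partially conservative sentences (see \cite[Chapter 5]{Lin03}). The use of Henkin completions to obtain faithful interpretations is familiar from the work of Feferman, Kreisel and Orey and of Lindstr\"om (see \cite[Chapter 6]{Lin03}). Letting the axioms of a numeration depend on the ``current world'' is the idea of \cite{Kur18}. What we add is the self-referential definition (\ref{E4}), together with the use of levels.

\subsection{Selectors}

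Let $F$ be a single sentence axiomatizing $\mathbf{I\Sigma}_3$. Formula classes are understood up to equivalence in $F$. Fix a $\Delta_1$ definition $\alpha(v)$ of $T$ such that $F$ proves that $\alpha$ defines a set of sentences containing all axioms of $\PA$.

A \textit{level} is a natural number or the symbol $\omega$. For each level $c$, we define a theory $T_c$ by
\begin{gather*}
T_0:=\{F\},\qquad T_\omega:=T\cup\{F\},\\
T_{c+1}:=T_c\cup\{\RFN(T_c)\}\cup\{\varphi\in T\mid\text{the code of $\varphi$ is $c$}\}.
\end{gather*}
These definitions are formalized using $\alpha$. By Fact \ref{FR}.2 and induction on $c$, the theory $T$ proves every member of every $T_c$, and $\PA$ verifies this. Conversely, each theorem of $T$ is provable in $T_\omega$ and in $T_c$ for some finite $c$.

\begin{lem}\label{LM}
There is a $\Sigma_2$ formula $\mu(c,x)$ such that $F$ proves the following for all levels $c$:
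\begin{enumerate}
\item There is at most one $x$ with $\mu(c,x)$;
\item If $\RFN(T_c)$ holds, then there is no $x$ with $\mu(c,x)$;
\item For all $x$ and all $\Sigma_1$ sentences $\sigma$, if $T_c\vdash\mu(\num{c},\num{x})\to\sigma$, then $T_c\vdash\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $p$ a \textit{$c$-attempt} if it is a $T_c$-proof of a sentence $\mu(\num{c},\num{x})\to\sigma$ with $\sigma\in\Sigma_1$. In this case we write $x_p$ and $\sigma_p$ for $x$ and $\sigma$. By the diagonal lemma, let $\mu(c,x)$ say:
\begin{quote}
there is a $c$-attempt $p$ such that $x_p=x$, the sentence $\sigma_p$ is false, and $\sigma_q$ is true for every $c$-attempt $q<p$.
\end{quote}
This formula is $\Sigma_2$, and Clauses 1 and 2 are immediate.

For Clause 3, we show in $F$ by induction on $p$ that $T_c\vdash\sigma_p$ for every $c$-attempt $p$. By $\Sigma_1$-completeness, $T_c$ verifies the list of all $c$-attempts $q\leq p$, together with the values $x_q$ and $\sigma_q$. By the induction hypothesis, it proves $\sigma_q$ for all those $q<p$. Therefore $T_c+\neg\sigma_p\vdash\mu(\num{c},\num{x_p})$. Since $p$ is a proof of $\mu(\num{c},\num{x_p})\to\sigma_p$, we get $T_c\vdash\sigma_p$.
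\end{proof}

\begin{defi}
The \textit{coarse selector} and the \textit{fine selector} are, respectively,
\begin{align*}
\lambda(c,x)&:\equiv c=\omega\land\mu(c,x),\\
\lambda(c,x)&:\equiv c\neq\omega\land\mu(c,x)\land\forall d<c\,\forall y\,\neg\mu(d,y).
\end{align*}
For the coarse selector, the only \textit{admissible} level is $\omega$. For the fine selector, the admissible levels are the finite ones.
\end{defi}

In both cases, $F$ proves that at most one pair $(c,x)$ satisfies $\lambda$. If $c$ is admissible, then $T_c\vdash\lambda(\num{c},x)\leftrightarrow\mu(\num{c},x)$. In the fine case, this is because $T_c$ contains $\RFN(T_d)$ for all $d<c$. Hence, for each admissible $c$, the following holds and is provable in $F$:
\begin{equation}\label{E3}
\text{for all $x$ and all $\sigma\in\Sigma_1$, if $T_c\vdash\lambda(\num{c},\num{x})\to\sigma$, then $T_c\vdash\sigma$.}
\end{equation}

\subsection{The numeration}

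We first recall Henkin's construction, using variables as witnesses. Let $X$ be a set of $A$-clauses defined by a $\Sigma_1$ formula with parameters. An $\mathcal{L}_A$-formula $\eta$ is \textit{$X$-consistent} if $X\fo\neg\eta$ fails. For such an $\eta$, put $\eta_0:\equiv\eta$. Given $\eta_n$, let $\chi$ be the $n$-th $\mathcal{L}_A$-formula. If $\eta_n\land\chi$ is $X$-consistent, let it be $\eta_{n+1}$. Otherwise let $\eta_{n+1}$ be $\eta_n\land\neg\chi$. In the latter case, if $\chi\equiv\forall u\,\chi'(u)$, we add the conjunct $\neg\chi'(v)$, where $v$ is the first variable not occurring in $\eta_n\land\chi$. Put
\[
\Hen(X,\eta):=\{\chi\mid X\fo\eta_n\to\chi\text{ for some }n\}.
\]
This set has a $\Sigma_2$ definition, uniformly in all parameters. The usual argument shows in $F$ that, if $\eta$ is $X$-consistent, then:
\begin{description}
\item[H1] $\Hen(X,\eta)$ contains $\eta$ and every $\chi$ with $X\fo\chi$;
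\item[H2] Membership in $\Hen(X,\eta)$ commutes with the Boolean connectives;
\item[H3] $\forall u\,\chi(u)\in\Hen(X,\eta)$ iff $\chi(v_i)\in\Hen(X,\eta)$ for all $i$.
\end{description}

Now fix a mode $m$ and a selector $\lambda$. We define simultaneously a formula $\theta_{c,A}(\chi)$ with the free variables $c,A,\chi$, and a $\Sigma_1$ formula $e\in X_{c,A}$ with the free variables $c,A,e$. When $\theta_{c,A}(\chi)$ is mentioned as an axiom or as something proved, we mean the sentence obtained by substituting numerals for the three variables. We require that $F$ proves
\begin{align}
\theta_{c,A}(\chi)\leftrightarrow{}&\exists\eta\,\bigl(\lambda(c,\langle A,\eta\rangle)\land\text{$\eta$ is an $X_{c,A}$-consistent $\mathcal{L}_A$-formula}\nonumber\\
&\qquad\land\chi\in\Hen(X_{c,A},\eta)\bigr),\nonumber\\
e\in X_{c,A}\leftrightarrow{}&\text{$e$ is an $A$-clause}\land\bigl(T_c\vdash\theta_{c,A}(\top)\to\theta_{c,A}(e^m)\bigr).\label{E4}
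\end{align}
The first equivalence defines $\theta$ explicitly from $X$. The right-hand side of the second is $\Sigma_1$ and uses only the code of $\theta$. So such formulas exist by the diagonal lemma.

We say that $(c,A)$ is \textit{active} if $\theta_{c,A}(\top)$ holds. Provably in $F$, at most one pair is active, and $\theta_{c,A}(\chi)$ implies that $(c,A)$ is active. For an active pair, $\theta_{c,A}$ defines a set with the properties \textbf{H1}--\textbf{H3}.

\begin{defi}\label{DT}
The formula $\tau(v)$ says the following. If no pair is active, then $\alpha(v)$. If $(c,A)$ is active, then $v$ is one of these sentences:
\begin{enumerate}
\item[(i)] a member of $T_c$;
\item[(ii)] $\theta_{c,A}(\top)$;
\item[(iii)] $\theta_{c,A}(a^\circ)$, where $a$ is an $A$-atom such that $\theta_{c,A}(a)$ holds;
\item[(iv)] (only if $m=\Kf$) $\theta_{c,A}(a)$, where $a$ is an $A$-atom such that $\theta_{c,A}(a)$ holds.
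\end{enumerate}
\end{defi}

\begin{lem}\label{LN}\leavevmode
\begin{enumerate}
\item $\tau$ is $\Sigma_2$ for the coarse selector, and $\Sigma_3$ for the fine selector.
\item $\tau$ is a numeration of $T$.
\item If $T$ is $\Sigma_1$-sound, then $\tau$ defines $T$ in the standard model, and $T\vdash\PR_\tau(\gn{\varphi})$ iff $T\vdash\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
1. In the coarse case, $\theta$ is $\Sigma_2$. Since $T\subseteq T_\omega$, the formula $\tau(v)$ is equivalent to ``$\alpha(v)$, or some pair is active and $v$ is as in (i)--(iv)'', which is $\Sigma_2$.

In the fine case, $\theta$ is $\Sigma_3$. So it suffices to express ``no pair is active'' by a $\Sigma_3$ formula. By the least number principle, this statement holds iff one of the following holds: $\mu(c,x)$ fails for all finite $c$ and all $x$; or $\lambda(c,x)$ holds for some $c$ and some $x$ which is not of the form $\langle A,\eta\rangle$ with $\eta$ an $X_{c,A}$-consistent $\mathcal{L}_A$-formula. Both conditions are $\Sigma_3$.

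2. Let $n\in T$. In the coarse case, $F\vdash\tau(\num{n})$. In the fine case, $T_{n+1}$ contains $\RFN(T_c)$ for all $c\leq n$. By Lemma \ref{LM}.2, it proves that any active pair $(c,A)$ satisfies $c>\num{n}$, and hence $\num{n}\in T_c$. So $T_{n+1}\vdash\tau(\num{n})$. In both cases $T\vdash\tau(\num{n})$. This argument is formalizable in $\PA$, which gives
\begin{equation}\label{E5}
\PA\vdash\alpha(v)\to\PR_\alpha[\tau(v)].
\end{equation}

Conversely, suppose $T\vdash\tau(\num{n})$. Choose an admissible $c$ with $T_c\vdash\tau(\num{n})$, and a number $z$ which is not of the form $\langle A,\eta\rangle$. Then $F+\lambda(\num{c},\num{z})$ proves that no pair is active, and hence that $\tau$ and $\alpha$ are equivalent. Thus $T_c\vdash\lambda(\num{c},\num{z})\to\alpha(\num{n})$. By (\ref{E3}), $T\vdash\alpha(\num{n})$. Since $T$ is consistent and $\alpha$ is $\Delta_1$, we have $n\in T$.

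3. The same argument shows that $T\vdash\PR_\tau(\gn{\varphi})$ implies $T\vdash\PR_\alpha(\gn{\varphi})$, and so $T\vdash\varphi$ by $\Sigma_1$-soundness. The converse is \textbf{D1}. Moreover, all the sentences $\RFN(T_c)$ are true, so no pair is active in the standard model.
\end{proof}

\begin{lem}\label{LL}
If $m=\Kf$, then $\PR_\tau$ is a \Lob\ predicate of $T$.
\end{lem}

\begin{proof}
Only \textbf{D3} needs a proof. We reason in $\PA$. Whether or not a pair is active, the theory defined by $\tau$ proves $F$, and hence all true $\Sigma_1$ sentences.

We claim that $\tau(v)$ implies $\PR_\tau[\tau(v)]$. If no pair is active, this is (\ref{E5}). Suppose that $(c,A)$ is active. If $v$ is as in (i) or (ii), then $\tau(\num{v})$ follows from $F$, the axiom $\theta_{c,A}(\top)$, and a true $\Sigma_1$ sentence describing $v$. If $v$ is as in (iii) or (iv), we need in addition the sentence $\theta_{c,A}(a)$, which is an axiom by (iv). This proves the claim.

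Now let $p$ be a proof of $x$ from axioms satisfying $\tau$. By the claim, the theory defined by $\tau$ proves that each of these finitely many axioms satisfies $\tau$. It also proves that $p$ is a proof of $x$ from them. Hence it proves $\PR_\tau(\num{x})$. Thus $\PA\vdash\PR_\tau(x)\to\PR_\tau[\PR_\tau(x)]$, and \textbf{D3} follows.
\end{proof}

\subsection{The interpretation}

For numbers $\vec{x}=x_1,\dots,x_n$, we write $v_{\vec{x}}$ for the variables $v_{x_1},\dots,v_{x_n}$. Let $f$ be the interpretation based on $\PR_\tau$ given by
\[
f(P)(\vec{x}):\equiv\exists c\,\exists A\ \theta_{c,A}(P(v_{\vec{x}})).
\]
It is essential that the next lemma holds in the fixed finite theory $F$, with $c$ as a free variable.

\begin{lem}\label{LT}
Let $A$ be a modal sentence, and let $B(\vec{x})$ be a subformula of $A$. Then
\[
F\vdash\forall c\,\forall\vec{x}\,\Bigl(\theta_{c,A}(\top)\to\bigl(f(B)(\vec{x})\leftrightarrow\theta_{c,A}(B^\flat(v_{\vec{x}}))\bigr)\Bigr).
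\]
\end{lem}

\begin{proof}
We use external induction on $B$. The atomic case holds because at most one pair is active. The cases of the connectives and of $\forall$ follow from \textbf{H1}--\textbf{H3}.

Let $B\equiv\Box C$. Reason in $F$, assume that $(c,A)$ is active, and write $\theta$ for $\theta_{c,A}$. Put $a:\equiv R_C(v_{\vec{x}})$, so that $B^\flat(v_{\vec{x}})\equiv a$ and $C^\flat(v_{\vec{x}})\equiv a^\circ$. The induction hypothesis for $C$ is a theorem of $F$, and both $F$ and $\theta(\top)$ satisfy $\tau$. Hence the theory defined by $\tau$ proves
\[
f(C)(\num{x_1},\dots,\num{x_n})\leftrightarrow\theta(a^\circ).
\]
It therefore suffices to show that $\theta(a)$ holds iff this theory proves $\theta(a^\circ)$.

If $\theta(a)$ holds, then $\theta(a^\circ)$ is an axiom by (iii).

Conversely, take a proof of $\theta(a^\circ)$ from $\tau$. Its axioms of the forms (iii) and (iv) come from finitely many atoms $a_1,\dots,a_k$ such that each $\theta(a_i)$ holds. Let $e$ be the clause $a_1\land\dots\land a_k\to a$. The remaining axioms of the proof belong to $T_c\cup\{\theta(\top)\}$, and this theory proves that $\theta$ commutes with the connectives. By the deduction theorem,
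\[
T_c\vdash\theta(\top)\to\theta(e^m).
\]
Thus $e\in X_{c,A}$ by (\ref{E4}). So $\theta(e)$ holds by \textbf{H1}, and $\theta(a)$ follows by \textbf{H2}.

The inductions and collections inside this argument concern only proofs and the formulas $\theta$ and $\tau$, never $f(C)$. So they are available in $\mathbf{I\Sigma}_3$.
\end{proof}

\begin{lem}\label{LF}
Let $A$ be a modal sentence.
\begin{enumerate}
\item For each admissible $c$, $\PA$ proves that for every $e\in X_{c,A}$, the theory $T_c$ proves the $\Sigma_1$ sentence ``$X_{c,A}\fo e^m$''.
\item If $T\vdash f(A)$, then $T$ proves ``$X_{c,A}\fo A^\flat$'' for some admissible $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an admissible $c$. We show in $\PA$ that for every $\mathcal{L}_A$-formula $\chi$,
\begin{equation}\label{E6}
\text{if $T_c\vdash\theta_{c,A}(\top)\to\theta_{c,A}(\chi)$, then $T_c$ proves ``$X_{c,A}\fo\chi$''.}
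\end{equation}
Assume the antecedent, and put $x:=\langle A,\neg\chi\rangle$. Argue in $T_c+\lambda(\num{c},\num{x})$. If $X_{c,A}\fo\chi$ fails, then $\neg\chi$ is $X_{c,A}$-consistent. So $(c,A)$ is active, and $\theta_{c,A}(\neg\chi)$ holds by \textbf{H1}. The antecedent gives $\theta_{c,A}(\chi)$, which contradicts \textbf{H2}. We have shown
\[
T_c\vdash\lambda(\num{c},\num{x})\to\text{``$X_{c,A}\fo\chi$''}.
\]
The consequent is $\Sigma_1$, so (\ref{E6}) follows from (\ref{E3}).

Clause 1 follows from (\ref{E4}) and (\ref{E6}). For Clause 2, choose an admissible $c$ with $T_c\vdash f(A)$. By Lemma \ref{LT}, $T_c\vdash\theta_{c,A}(\top)\to\theta_{c,A}(A^\flat)$. Now apply (\ref{E6}), which is true because it is provable in $\PA$.
\end{proof}

\section{The completeness theorems for $\QK$ and $\QGLi(T)$}

In this section, we apply the construction three times. By Lemma \ref{LN}.3, if $T$ is $\Sigma_1$-sound, then each resulting predicate defines exactly the set of theorems of $T$.

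\begin{thm}\label{TK}
Suppose that $T$ is $\Sigma_1$-sound. There are a $\Sigma_2$ numeration $\tau$ of $T$ and an interpretation $f$ based on $\PR_\tau$ such that for every modal sentence $A$,
\[
\QK\vdash A\iff T\vdash f(A).
\]
In particular, $\QPL_T(\PR_\tau)=\QK$.
\end{thm}

\begin{proof}
Use the mode $\K$ and the coarse selector. By Lemma \ref{LN} and Fact \ref{FD}.1, $\tau$ is a $\Sigma_2$ numeration and $\QK\subseteq\QPL_T(\PR_\tau)$. Suppose $T\vdash f(A)$. By Lemma \ref{LF} and the $\Sigma_1$-soundness of $T$, the set $X_{\omega,A}$ is an $\infty$-proof of $A$ in $\K$. Hence $\QK\vdash A$ by Lemma \ref{LK}.
\end{proof}

\begin{rem}
Theorem \ref{TK} is optimal in two respects. First, $\tau$ cannot be $\Sigma_1$, since then $\PR_\tau$ would satisfy \textbf{D3} by Fact \ref{FD}.2. Secondly, $\Sigma_1$-soundness is necessary. Suppose that $T$ proves a false $\Sigma_1$ sentence $\sigma$. Let $C$ be Robinson's arithmetic plus $\neg\sigma$, written as one relational sentence with a predicate symbol for equality. Then $\QK\nvdash\neg C$. However, $T$ proves that $C$ is refutable. So $\neg C$ belongs to every $\QPL_T(\PR)$ by Fact \ref{FR}.1.
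\end{rem}

Our main theorem needs no soundness assumption.

\begin{thm}\label{TM}
There are a $\Sigma_3$ numeration $\tau$ of $T$ and an interpretation $f$ based on $\PR_\tau$ such that $\PR_\tau$ is a \Lob\ predicate of $T$, and the following are equivalent for every modal sentence $A$:
\begin{enumerate}
\item $A\in\QGLi(T)$;
\item $A\in\QPL_T(\PR)$ for every \Lob\ predicate $\PR$ of $T$;
\item $A\in\QPL_T(\PR_\tau)$;
\item $T\vdash f(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Use the mode $\Kf$ and the fine selector. By Lemmas \ref{LN} and \ref{LL}, $\tau$ is a $\Sigma_3$ numeration and $\PR_\tau$ is a \Lob\ predicate. The implication $(1\Rightarrow2)$ is Theorem \ref{TS}, and $(2\Rightarrow3\Rightarrow4)$ is trivial.

$(4\Rightarrow1)$: By Lemma \ref{LF}.2, there is a finite level $c$ such that $T$ proves $X_{c,A}\fo A^\flat$. Since $c$ is finite, $T\vdash\RFN(T_c)$. By Lemma \ref{LF}.1, $T$ therefore proves that $X_{c,A}\fo e^{\Kf}$ for every $e\in X_{c,A}$. So $T$ proves that the $\Sigma_1$-defined set $X_{c,A}$ is an $\infty$-proof of $A$ in $\Kf$.
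\end{proof}

In particular, $\QGLi(T)$ is a logic containing $\QGL$, although its proofs use only subformulas of the sentence proved. Since $\QGLi(T)$ grows with $T$, the principles valid for all \Lob\ predicates of all theories $T$ are exactly those of $\QGLi(\PA)$.

The third application shows that Vardanyan's theorem does not extend to $\Sigma_2$ numerations, even if the propositional provability logic is $\GL$.

\begin{thm}\label{TV}
There is a $\Sigma_2$ numeration $\tau$ of $T$ such that $\PR_\tau$ is a \Lob\ predicate of $T$ and $\QPL_T(\PR_\tau)$ is recursively enumerable. If $T$ is $\Sigma_1$-sound, then $\QGL\subseteq\QPL_T(\PR_\tau)\subseteq\MQ(\CW)$.
\end{thm}

\begin{proof}
Use the mode $\Kf$ and the coarse selector. Then $\PA$ proves that every theorem of $T_\omega$ satisfies $\PR_\tau$. By Lemma \ref{LF}.1, for each $A$,
\[
\PA\vdash\forall e\in X_{\omega,A}\ \PR_\tau[\,X_{\omega,A}\fo e^{\Kf}\,].
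\]
By Lemmas \ref{LS} and \ref{LF}.2, it follows that $A\in\QPL_T(\PR_\tau)$ iff $T$ proves $X_{\omega,A}\fo A^\flat$. This condition is recursively enumerable. If it holds and $T$ is $\Sigma_1$-sound, then $X_{\omega,A}$ is an $\infty$-proof of $A$ in $\Kf$ by Lemma \ref{LF}.1, and Lemma \ref{LK} applies.
\end{proof}

We next record the status of fixed-points in $\QGLi(T)$. They need not be definable, but they can always be added conservatively.

\begin{cor}\label{CF}\leavevmode
\begin{enumerate}
\item If $T$ is $\Sigma_1$-sound, then $\QGLi(T)$ lacks the fixed-point property.
\item Suppose that $P$ does not occur in the sentence $A$, and occurs in $B(\vec{x})$ only in the scope of $\Box$. If $\boxdot\forall\vec{x}\,(P(\vec{x})\leftrightarrow B(\vec{x}))\to A$ belongs to $\QGLi(T)$, then so does $A$.
\end{enumerate}
\end{cor}

\begin{proof}
Clause 1 follows from Corollary \ref{CK}, since $\forall u\exists v\,\Box(p\to P(u,v))$ has no fixed-point even in $\MQ(\CW)$ (\cite{Mon84}; see \cite[Section 2.2]{IK20}). For Clause 2, let $g$ be an interpretation based on a \Lob\ predicate of $T$. The formula $g(P)$ enters $g(B)$ only through its code. By the diagonal lemma, we can change $g(P)$ so that $T\vdash g(P)(\vec{x})\leftrightarrow g(B)(\vec{x})$. This does not change $g(A)$. Hence $T\vdash g(A)$, and Theorem \ref{TM} applies.
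\end{proof}

\section{$\QGL$ and $\NQGL$ are not provability logics}

In this section, we locate $\QGLi(T)$ among the logics of Section 2.1. We prove three theorems.

\begin{thm}\label{TF}
$\QGLi(T)$ is not generated, as a logic, by $\QGL$ and finitely many sentences. In particular, $\QGL\subsetneq\QGLi(T)$.
\end{thm}

\begin{thm}\label{TP}
$\QGLi(T)\subseteq\QGLi(T')$ iff every $\Pi_2$ theorem of $T$ is a theorem of $T'$.
\end{thm}

\begin{thm}\label{TN}
If $\PR$ is a \Lob\ predicate of $T$ and $\MQ(\CW)\subseteq\QPL_T(\PR)$, then $\Box^k\bot\in\QPL_T(\PR)$ for some $k$.
\end{thm}

For the standard predicates of suitable theories, Kurahashi \cite{Kur13} proved that $\QGL\subsetneq\MQ(\CW)\cap\QPL_T(\PR)$ and $\MQ(\CW)\nsubseteq\QPL_T(\PR)$. As in that paper and in \cite{Mon84,Var86}, we describe arithmetic inside modal formulas. The difference is that we can use only the derivability conditions.

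We prepare some notation and two lemmas. Consider the predicate symbols ${\approx},{<},Z,S,\Add,\Mul$. Let $E$ be the first-order sentence which says that $\approx$ is a congruence, that $<$ is a strict linear order modulo $\approx$, that $Z$ defines its least element, that $S$ is its immediate successor relation, and that
\begin{align*}
\Add(x,y,z)\leftrightarrow{}&(Z(y)\land z\approx x)\lor\exists y'\exists z'\,(S(y',y)\land S(z',z)\land\Add(x,y',z')),\\
\Mul(x,y,z)\leftrightarrow{}&(Z(y)\land Z(z))\\
&\lor\exists y'\,\exists z'\leq z\,(S(y',y)\land\Mul(x,y',z')\land\Add(z',x,z)).
\end{align*}
The sentence $E$ holds in the natural numbers and in each segment $[0,n]$.

A \textit{chain} in a structure is a finite sequence $b_0,\dots,b_n$ such that $Z(b_0)$ and $S(b_i,b_{i+1})$ for all $i<n$. For each arithmetically defined structure, $\PA$ proves by induction:
\begin{itemize}
\item[($*$)] If $E$ holds, then every chain $b_0,\dots,b_n$ is, modulo $\approx$, an initial segment isomorphic to $[0,n]$.
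\end{itemize}
Over $\mathbf{I\Sigma}_1$, every $\Pi_1$ sentence can be effectively written as $\forall x\,\delta(x)$, where $\delta$ is in the above relational language and has all quantifiers bounded by $x$. Likewise, every $\Pi_2$ sentence can be written as $\forall x\exists y\,\delta(x,y)$, where $\delta$ has the conjunct $x\leq y$ and all quantifiers are bounded by $y$. We always use these forms.

Let $H$ be a new unary predicate symbol. For a first-order formula $D(x)$ in the relational language, put
\begin{align*}
G_D:\equiv{}&\forall x\,(Z(x)\to\Box Z(x))\land\forall x\forall y\,(S(x,y)\to\Box S(x,y))\\
&\land\forall x\,\bigl(H(x)\land D(x)\to\exists y\,(S(x,y)\land\Diamond H(y))\bigr),\\
A_D:\equiv{}&\neg\bigl(\boxdot G_D\land\exists x\,(Z(x)\land H(x))\bigr).
\end{align*}

\begin{lem}\label{LA}
Suppose that, for each arithmetically defined structure, $T$ proves that the last element of every chain satisfies $D$. Then $A_D\in\QGLi(T)$.
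\end{lem}

\begin{proof}
By Theorem \ref{TM}, it suffices to prove $T\vdash g(A_D)$ for every $g$ based on a \Lob\ predicate of $T$. We suppress $g$ from the notation. Let $\Ch(s,x)$ say that $s$ is a chain with last element $x$, and put
\[
\varphi:\equiv\boxdot G_D\land\exists s\,\exists x\,(\Ch(s,x)\land H(x)).
\]
Reason in $T+\varphi$, and take witnesses $s$ and $x$. By the hypothesis, $D(x)$ holds. So there is a $y$ with $S(x,y)$ and $\Diamond H(y)$. Let $t$ be $s$ followed by $y$. By induction along $t$, using the first two conjuncts of $G_D$ and Fact \ref{FD}.2, we obtain $\Box\Ch(t,y)$. By \textbf{D3}, we also have $\Box\boxdot G_D$. Therefore $\Diamond\varphi$ holds.

We have shown $T\vdash\Box\neg\varphi\to\neg\varphi$. By \Lob's theorem, $T\vdash\neg\varphi$. Since $\neg A_D$ implies $\varphi$, we conclude $T\vdash A_D$.
\end{proof}

\begin{lem}\label{LB}
Let $b_0,\dots,b_n$ be a chain in a structure $N$, and suppose that $D(b_n)$ fails. Consider the Kripke model with the worlds $0\prec1\prec\dots\prec n$, ordered transitively, in which each world carries $N$ and $H$ defines $\{b_i\}$ at the world $i$. Then $A_D$ is false at $0$.
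\end{lem}

\begin{proof}
The first two conjuncts of $G_D$ hold everywhere. The third holds at $i<n$ with $y=b_{i+1}$, and it holds vacuously at $n$. Finally, $Z(b_0)\land H(b_0)$ holds at $0$.
\end{proof}

For a $\Pi_1$ sentence $\pi\equiv\forall x\,\delta(x)$, let $A_\pi$ be $A_D$ with $D(x):\equiv E\to\delta(x)$. By ($*$) and Lemma \ref{LA},
\begin{equation}\label{E7}
\text{if $T\vdash\pi$, then $A_\pi\in\QGLi(T)$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{TF}]
Let $A_1,\dots,A_k\in\QGLi(T)$. Choose a finite level $c$ such that the theory $T_c$ of Section \ref{SC} verifies $\Sigma_1$-defined $\infty$-proofs of all the $A_i$. Let $\pi\equiv\forall x\,\delta(x)$ be $\Con(T_c)$. Then $T\vdash\pi$, so $A_\pi\in\QGLi(T)$ by (\ref{E7}).

By the second incompleteness theorem, there is a model $M$ of $T_c+\neg\pi$. Let $L$ be the set of modal formulas $A$ such that $M$ satisfies ``$A$ is valid in all frames of $\FIFD$''. Truth in coded finite Kripke models is $\Delta_1$. So $\mathbf{I\Sigma}_1$ proves that the axioms of $\QGL$ are valid in $\FIFD$, and that the rules, including substitution, preserve this validity. Hence $L$ is a logic containing $\QGL$. For such models, the proof of Lemma \ref{LK} uses only $\Pi_1$-induction on the height of a world. So $A_1,\dots,A_k\in L$.

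On the other hand, take $n\in M$ with $M\models\neg\delta(n)$. Lemma \ref{LB}, applied inside $M$ to the structure $[0,n]$, shows that $A_\pi\notin L$. Therefore $A_\pi$ is not in the logic generated by $\QGL$ and $A_1,\dots,A_k$.
\end{proof}

\begin{rem}
The logic $L$ in this proof is closed under the rule of Corollary \ref{CF}.2, because in a finite model the equation for $P$ can be solved by recursion on the height of a world. So adding fixed-points to $\QGL$ does not suffice to obtain $\QGLi(T)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{TP}]
The implication from right to left follows from the definition of $\QGLi(T)$. For the converse, assume the inclusion, and suppose $T\vdash\forall x\exists y\,\delta(x,y)$. Put
\[
D(x):\equiv E\land\forall u\,\exists w\,S(u,w)\to\exists y\,\delta(x,y).
\]
We check the hypothesis of Lemma \ref{LA} in $T$. Assume the antecedent of $D$, and let $b_0,\dots,b_n$ be a chain. Take a number $l\geq n$ with $\delta(n,l)$, and extend the chain to $b_0,\dots,b_l$. By ($*$), $\delta(b_n,b_l)$ holds in the structure. Hence $A_D\in\QGLi(T)\subseteq\QGLi(T')$.

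Now reason in $T'$, and suppose that $\exists y\,\delta(n,y)$ fails for some $n$. Lemma \ref{LB}, applied to the structure of all numbers and the chain $0,\dots,n$, gives a countermodel to $A_D$. The associated structures $M_w$ in the proof of Lemma \ref{LK} are arithmetically defined with the parameters $n$ and $w$. By Fact \ref{FR}.1, that proof can be carried out for this model. Since $A_D$ has an $\infty$-proof in $\Kf$, we get a contradiction. Thus $T'\vdash\forall x\exists y\,\delta(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TN}]
Write $\Box\varphi$ for $\PR[\varphi]$, and suppose that $T\nvdash\Box^k\bot$ for all $k$. By the diagonal lemma, there is a formula $h(y)$ such that $T$ proves $h(0)$ and $h(y+1)\leftrightarrow\Diamond h(y)$. Then $T\vdash\neg h(\num{k})\leftrightarrow\Box^k\bot$ for each $k$.

Let $\pi\equiv\forall x\,\delta(x)$ be any $\Pi_1$ sentence, and let $D(x)$ be $E\to\delta(x)$. Let $g_\pi$ be the interpretation based on $\PR$ which gives the arithmetical symbols their usual meaning, and satisfies
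\[
g_\pi(H)(x):\equiv\exists y\,(\neg\delta(x+y)\land h(y)).
\]
We claim that $T\vdash g_\pi(G_D)$. The first two conjuncts follow from Fact \ref{FD}.2. For the third, assume $\delta(x)$, $\neg\delta(x+y)$ and $h(y)$. Then $y=y'+1$ for some $y'$, and so $\Diamond h(y')$ holds. For $x':=x+1$, Fact \ref{FD}.2 gives $\Box\neg\delta(x'+y')$. Hence $\Diamond g_\pi(H)(x')$ holds, as required. By the claim and \textbf{D1},
\[
T\vdash g_\pi(A_\pi)\leftrightarrow\forall y\,(h(y)\to\delta(y)).
\]

If $\pi$ is false, then $T\vdash\neg\delta(\num{k})$ for some $k$. Since $T\nvdash\neg h(\num{k})$, we get $T\nvdash g_\pi(A_\pi)$. If $\pi$ is true, then $A_\pi\in\QGLi(\PA+\pi)\subseteq\MQ(\CW)$ by (\ref{E7}) and Corollary \ref{CK}, and so $T\vdash g_\pi(A_\pi)$. Thus the set of true $\Pi_1$ sentences is recursively enumerable, a contradiction.
\end{proof}

\begin{cor}
Let $\PR(v)$ be any formula such that $T\vdash\PR(\gn{\varphi})$ for every sentence $\varphi$ provable in $T$. Then $\QPL_T(\PR)$ is different from $\QGL$, and from every logic between $\MQ(\CW)$ and $\MQ(\FIFD)$, including $\NQGL$. Moreover, $\QGL$ is not an intersection of such sets $\QPL_T(\PR)$, even if $T$ varies.
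\end{cor}

\begin{proof}
Suppose $\QKf\subseteq\QPL_T(\PR)$. Then \textbf{D2} and \textbf{D3} hold. So does \textbf{D1}, because $\QK\vdash\Box\forall\vec{x}\,P(\vec{x})\to\forall\vec{x}\,\Box P(\vec{x})$. Thus $\PR$ is a \Lob\ predicate. By Theorems \ref{TS} and \ref{TF}, $\QGL\subsetneq\QGLi(\PA)\subseteq\QPL_T(\PR)$, which proves both claims about $\QGL$. The remaining claim follows from Theorem \ref{TN}, since no $\Box^k\bot$ belongs to $\MQ(\FIFD)$.
\end{proof}

Theorem \ref{TV} gives a recursively enumerable logic for a $\Sigma_2$ numeration, but we do not know whether this logic is the least possible one.

\begin{prob}
Is there a $\Sigma_2$ numeration $\tau$ of $\PA$ with $\QPL_{\PA}(\PR_\tau)=\QGLi(\PA)$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BJ23} A. de Almeida Borges and J. J. Joosten. An escape from Vardanyan's theorem. \textit{The Journal of Symbolic Logic}, 88(4), 2023.

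\bibitem{AJ90} S. Artemov and G. Dzhaparidze (Japaridze). Finite Kripke models and predicate logics of provability. \textit{The Journal of Symbolic Logic}, 55(3):1090--1098, 1990.

\bibitem{Bek05} L. D. Beklemishev. Reflection principles and provability algebras in formal arithmetic. \textit{Russian Mathematical Surveys}, 60(2):197--268, 2005.

\bibitem{Fef60} S. Feferman. Arithmetization of metamathematics in a general setting. \textit{Fundamenta Mathematicae}, 49:35--92, 1960.

\bibitem{HP93} P. H\'ajek and P. Pudl\'ak. \textit{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{IK20} S. Iwata and T. Kurahashi. Fixed-point properties for predicate modal logics. \textit{Annals of the Japan Association for Philosophy of Science}, 29:1--25, 2020. arXiv:1907.00306.

\bibitem{KK26} H. Kogure and T. Kurahashi. Finite Kripke models and provability interpretations in quantified modal logic. arXiv:2604.25780, 2026.

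\bibitem{Kur13} T. Kurahashi. Arithmetical interpretations and Kripke frames of predicate modal logic of provability. \textit{The Review of Symbolic Logic}, 6(1), 2013.

\bibitem{Kur18} T. Kurahashi. Arithmetical completeness theorem for modal logic K. \textit{Studia Logica}, 106(2):219--235, 2018.

\bibitem{Kur20} T. Kurahashi. A note on derivability conditions. \textit{The Journal of Symbolic Logic}, 85(3), 2020. arXiv:1902.00895.

\bibitem{Lin03} P. Lindstr\"om. \textit{Aspects of Incompleteness}, second edition. Lecture Notes in Logic 10, 2003.

\bibitem{Mon84} F. Montagna. The predicate modal logic of provability. \textit{Notre Dame Journal of Formal Logic}, 25(2):179--189, 1984.

\bibitem{RS26} P. Razumnyi and D. Shamkanov. Topological completeness of the predicate modal calculus QGL with non-well-founded derivations. arXiv:2611.35965, 2026.

\bibitem{Sha14} D. Shamkanov. Circular proofs for the G\"odel--L\"ob provability logic. \textit{Mathematical Notes}, 96:575--585, 2014.

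\bibitem{Sol76} R. M. Solovay. Provability interpretations of modal logic. \textit{Israel Journal of Mathematics}, 25:287--304, 1976.

\bibitem{Tan18} Y. Tanaka. A cut-free proof system for a predicate extension of the logic of provability. arXiv:1802.10261, 2018.

\bibitem{Var86} V. A. Vardanyan. Arithmetic complexity of predicate logics of provability and their fragments. \textit{Soviet Mathematics Doklady}, 33:569--572, 1986.

\bibitem{VdJ06} A. Visser and M. de Jonge. No escape from Vardanyan's theorem. \textit{Archive for Mathematical Logic}, 45:539--554, 2006.

\bibitem{Yav02} R. E. Yavorsky. On arithmetical completeness of first-order logics of provability. In \textit{Advances in Modal Logic}, volume 3. World Scientific, 2002.

\end{thebibliography}

\end{document}
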